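\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmnn}{Theorem}

\begin{document}
\title{On Galois Covers of Riemann Surfaces and Jacobians with Small Factors in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ekedahl and Serre asked whether every genus contains a curve whose Jacobian is isogenous to a product of elliptic curves. We prove that every genus $g\geq2$ contains a curve whose Jacobian is isogenous to a product of Abelian varieties of dimension at most $30(\log g)^{2}$, and we give explicit curves over $\mathbb{Q}$ for which the bound is $50(\log g)^{3}$. Our curves are quotients of Galois covers whose group algebra decompositions have only small factors. We also prove that for almost all $g$ the exponent 2 cannot be lowered by such quotients, whatever the Galois group is.
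\end{abstract}

\section*{Introduction}

Much of the work on Jacobians of Galois covers is motivated by two questions from \cite{ES}. A Jacobian is called \emph{completely decomposable} if it is isogenous to a product of elliptic curves. The first question is whether such Jacobians exist in every genus, and the second is whether their genera are bounded. Both are open. The largest genus found in \cite{ES} is 1297, and this record was only recently raised to 1777 in \cite{A}. Apart from modular curves, the main source of examples is a Galois cover $f:X \to S$. Its Galois group splits the Jacobian $J(X)$ according to \cite{LR}, into factors whose dimensions are given in \cite{R}. Section 7 of \cite{KZ} derives these dimensions from the Chevalley--Weil Formula. By passing to quotients of such covers, \cite{PR} reached many new genera, and suggested that group actions might eventually answer the first question.

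Here we study the quantitative form of that question: given $g$, how small can the largest simple factor of a Jacobian of dimension $g$ be? In special genera it can be logarithmic. The Humbert--Edge curves have genus $2^{t-2}(t-3)+1$ and factors of dimension at most $\frac{t-1}{2}$ (see \cite{ALR}). The curves from \cite{CLR} have genus $(t-3)\frac{4^{m}-1}{3}$, with $t\geq2m$, and factors of dimension $t-3$. However, these families have small factors only for a very sparse set of genera, and we know of no earlier bound of the form $g^{o(1)}$ that is valid in every genus. We prove a polylogarithmic bound for all $g$, and we determine its optimal exponent among quotients of Galois covers with small factors.

\smallskip

Our curves are fibered products of trigonal curves. The monodromy at a branching image is an involution of $\mathbb{F}_{3}^{\ell}$ with $3^{a}$ fixed points, and such branching images allow us to adjust the $a$th ternary digit of the genus. A group of order at most $2\ell$ supplies all the values of $a$, and this keeps the factors small. The idea of prescribing the digits of the genus in a fibered product comes from \cite{GV}, where supersingular curves of every genus are constructed in characteristic 2. The digits there are controlled by wild ramification, which is not available over $\mathbb{C}$.

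For the converse we show that if all the factors are small, then the Galois group has a large normal subgroup which is almost Abelian. This step is modeled on the theorem of \cite{N} about groups with many commuting pairs, but we need a bound on the index that is sharp up to a constant. The genus of any quotient is then a short linear combination of numbers from a short list, and there are few such combinations.

\smallskip

To state the results, recall that the decomposition of $J(X)$ has one factor $B_{W}$ for each irreducible rational representation $W$ of the Galois group $G$. We call the largest dimension of a factor $B_{W}$ the \emph{width} of $f$, and denote it by $w(f)$. For a subgroup $H$ of $G$ we write $X_{H}$ for the quotient $H \backslash X$. Every simple factor of $J(X_{H})$ has dimension at most $w(f)$. Logarithms are natural unless a base is indicated. The main result is Theorem \ref{main}.
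\begin{thmnn}
For every $g\geq2$ there is a compact Riemann surface of genus $g$ whose Jacobian is isogenous to a product of Abelian varieties of dimension at most $30(\log g)^{2}$. It can be taken of the form $X_{H}$, for a Galois cover of width at most $30(\log g)^{2}$.
\end{thmnn}

At the cost of one more logarithm, Theorem \ref{overQ} gives curves over $\mathbb{Q}$, defined by explicit equations.
\begin{thmnn}
For every $g\geq2$ there is a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb{Q}$ whose Jacobian is isogenous over $\mathbb{Q}$ to a product of Abelian varieties of dimension at most $50(\log g)^{3}$.
\end{thmnn}

Let $\mathcal{G}(D)$ be the set of genera $g\geq2$ of the curves $X_{H}$, where $f:X \to S$ runs over all Galois covers of width at most $D$ and $H$ runs over all subgroups of the Galois group. Neither $G$ nor $S$ is restricted. Let $w_{g}$ be the least $D$ with $g\in\mathcal{G}(D)$. Theorem \ref{count} and Corollary \ref{sharp} give the following.
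\begin{thmnn}
As $D\to\infty$ we have $|\mathcal{G}(D)|=\exp\big(D^{1/2+o(1)}\big)$. For every $\varepsilon>0$, the inequalities \[(\log g)^{2-\varepsilon}<w_{g}\leq30(\log g)^{2}\] hold for all $2 \leq g \leq x$ with at most $x^{o(1)}$ exceptions.
\end{thmnn}

The lower bound concerns the decomposition coming from the group. The varieties $B_{W}$ may split further for other reasons, so the two questions from \cite{ES} themselves are not settled here. Note also that the width involves all the factors of $J(X)$, including those that do not appear in $J(X_{H})$.

\smallskip

There are 5 sections. Section \ref{Factors} recalls the formulae for the dimensions of the factors and for the genera of the quotients. Section \ref{Digits} contains the construction over $\mathbb{C}$, and Section \ref{Equations} the one over $\mathbb{Q}$. In Section \ref{Structure} we analyze the Galois groups of covers of bounded width, and in Section \ref{Counting} we count the genera of their quotients.

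\section*{List of Notation}

\noindent $a(q)$ --- The dimension of the subspace of $\mathbb{F}_{3}^{\ell}$ fixed by $q$.

\noindent $B_{W}$ --- The factor of $J(X)$ associated with the rational representation $W$.

\noindent $d_{\rho}$, $k_{\rho}$, $m_{\rho}$ --- The dimension of $\rho$, the degree of its character field, and its Schur index.

\noindent $\mathrm{Fix}(\sigma)$ --- The number of fixed points of $\sigma$ on a given finite set.

\noindent $G_{\ell}$ --- The group $\mathbb{F}_{3}^{\ell} \rtimes Q$ from Section \ref{Digits}.

\noindent $\mathcal{G}(D)$ --- The set of genera $g\geq2$ of quotients of covers of width at most $D$.

\noindent $h(\rho)$ --- The multiplicity of $\rho$ in $H^{1}(X,\mathbb{C})$.

\noindent $\kappa$ --- The ratio $(2g_{X}-2)/|G|$.

\noindent $n$ --- The number of branching images of $f$.

\noindent $o(\sigma)$ --- The order of $\sigma$.

\noindent $w(f)$ --- The width of $f$, namely $\max_{W}\dim B_{W}$.

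\noindent $X_{H}$ --- The quotient of $X$ by the subgroup $H$.

\section{Factors of Jacobians of Galois Covers \label{Factors}}

Let $f:X \to S$ be a Galois cover of compact connected Riemann surfaces, of genera $g_{X}$ and $g_{S}$, with Galois group $G$. As in \cite{KZ}, the points of $S$ over which $f$ ramifies are called \emph{branching images}. We denote their number by $n$, and choose local monodromies $\sigma_{1},\ldots,\sigma_{n} \in G$ at these points. The group $G$ is a quotient of the fundamental group of the punctured surface, so it can be generated by $2g_{S}+n$ elements.

An irreducible complex representation $\rho$ of $G$ has a dimension $d_{\rho}$, a character field of degree $k_{\rho}$ over $\mathbb{Q}$, and a Schur index $m_{\rho}$. It occurs in the complexification of a unique irreducible rational representation $W$. We write $h(\rho)$ for the multiplicity of $\rho$ in $H^{1}(X,\mathbb{C})$. The following result is due to \cite{LR} and \cite{R}. In this form it is contained in Propositions 7.1 and 7.2 of \cite{KZ}.
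\begin{prop}
We have
\begin{equation}
h(\rho)=d_{\rho}(2g_{S}-2)+2\delta_{\rho,\mathbf{1}}+\sum_{j=1}^{n}\big(d_{\rho}-\dim\rho^{\sigma_{j}}\big), \label{CW}
\end{equation}
where $\rho^{\sigma}$ is the subspace fixed by $\sigma$, and $\delta_{\rho,\mathbf{1}}$ is 1 for the trivial representation and 0 otherwise. The Jacobian $J(X)$ is isogenous to $\prod_{W}B_{W}^{d_{\rho}/m_{\rho}}$, where $B_{W}$ is an Abelian variety of dimension $\frac{1}{2}k_{\rho}m_{\rho}h(\rho)$. \label{decom}
\end{prop}

The isogeny is obtained by writing 1 as a sum of primitive idempotents of $\mathbb{Q}[G]$, and taking the images of integral multiples of these idempotents on $J(X)$. Hence if $X$ and the elements of $G$ are defined over $\mathbb{Q}$, then so are the factors and the isogeny.

\begin{cor}
For every subgroup $H$ of $G$, the Jacobian $J(X_{H})$ is isogenous to a product of Abelian varieties of dimension at most $w(f)$. If $X$ and the elements of $G$ are defined over $\mathbb{Q}$, then this holds over $\mathbb{Q}$. \label{quot}
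\end{cor}
Indeed, the pullback map $J(X_{H}) \to J(X)$ has finite kernel. By Poincar\'{e} reducibility, every simple factor of $J(X_{H})$ is therefore a factor of some $B_{W}$.

\smallskip

The points of $X_{H}$ over the $j$th branching image correspond to the orbits of $\sigma_{j}$ on $G/H$. Counting orbits by means of fixed points, we write the Riemann--Hurwitz formula as
\begin{equation}
2g_{X_{H}}-2=(2g_{S}-2+n)[G:H]-\sum_{j=1}^{n}\frac{1}{o(\sigma_{j})}\sum_{e=0}^{o(\sigma_{j})-1}\mathrm{Fix}(\sigma_{j}^{e}), \label{RH}
\end{equation}
where the fixed points are counted on $G/H$.

\section{Small Factors in Every Genus \label{Digits}}

Fix an integer $\ell\geq2$, and define $s$ by $2^{s-1}\leq\ell<2^{s}$, so that $s\leq\ell$. Partition $\{1,\ldots,\ell\}$ into blocks $I_{1},\ldots,I_{s}$, with $|I_{i}|=2^{i-1}$ for $i<s$ and $|I_{s}|=\ell-2^{s-1}+1$. We write $i(\nu)$ for the index of the block containing $\nu$. Let $V=\mathbb{F}_{3}^{\ell}$, with standard basis $e_{1},\ldots,e_{\ell}$. The group $Q=\{\pm1\}^{s}$ acts on $V$, its $i$th coordinate multiplying the vectors $e_{\nu}$ with $\nu \in I_{i}$. Let $\epsilon_{i} \in Q$ be the element whose only non-trivial coordinate is the $i$th one, and let $a(q)$ be the dimension of the subspace fixed by $q \in Q$.

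We set $G_{\ell}=V \rtimes Q$. This is a group of affine transformations of $V$ in which $Q$ is the stabilizer of 0, so that $G_{\ell}/Q$ is identified with $V$.

\begin{lem}
For every $0 \leq a<\ell$ there is a non-trivial $q_{a} \in Q$ with $a(q_{a})=a$. Every irreducible complex representation of $G_{\ell}$ is defined over $\mathbb{Q}$ and has dimension at most $2\ell$. \label{group}
\end{lem}

\begin{proof}
The number $a(q)$ is the total size of the blocks on which $q$ acts trivially. Unions of blocks that avoid $I_{s}$ attain every size from 0 to $2^{s-1}-1$, and those containing $I_{s}$ attain every size from $|I_{s}|$ to $\ell$. As $|I_{s}|\leq2^{s-1}$, the first assertion follows.

The group $G_{\ell}$ is the direct product of the $s$ groups $\mathbb{F}_{3}^{I_{i}}\rtimes\{\pm1\}$. An irreducible representation of such a group is either a character of $\{\pm1\}$ or is induced from a non-trivial character of $\mathbb{F}_{3}^{I_{i}}$. In the latter case it is the pullback of the 2-dimensional representation of $\mathbb{F}_{3}\rtimes\{\pm1\}=S_{3}$. All these representations are defined over $\mathbb{Q}$. The irreducible representations of $G_{\ell}$ are their tensor products, of dimension at most $2^{s}\leq2\ell$, as asserted.
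\end{proof}

For $0 \leq a<\ell$ we put
\begin{equation}
u_{a}=\tfrac{1}{2}\big(3^{\ell}-3^{a}\big). \label{ua}
\end{equation}
This is an integer that is divisible by $3^{a}$ but not by $3^{a+1}$. We have $3^{\ell-1} \leq u_{a}<\frac{1}{2}3^{\ell}$ and $u_{\ell-1}=3^{\ell-1}$.

\begin{lem}
Let $f:X\to\mathbb{P}^{1}(\mathbb{C})$ be a Galois cover with group $G_{\ell}$ and $n$ branching images. Then $w(f)\leq\ell n$. Assume that the local monodromies consist of $t$ non-trivial translations and of involutions whose images in $Q$ are $q^{(1)},\ldots,q^{(c)}$, each entry of this list accounting for two branching images. Then \[g_{X_{Q}}=1-3^{\ell}+t\cdot3^{\ell-1}+\sum_{j=1}^{c}u_{a(q^{(j)})}.\] \label{genus}
\end{lem}

\begin{proof}
Lemma \ref{group} gives $k_{\rho}=m_{\rho}=1$ and $d_{\rho}\leq2\ell$. Equation \eqref{CW} with $g_{S}=0$ gives $h(\rho) \leq d_{\rho}n$. Hence $\dim B_{W}\leq\ell n$ by Proposition \ref{decom}.

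An involution in $G_{\ell}$ has a non-trivial image $q$ in $Q$. It has a fixed point on $V$ because $|V|$ is odd, so its fixed points form a coset of the subspace fixed by $q$. It therefore consists of $u_{a(q)}$ transpositions, and contributes $u_{a(q)}$ to the total branching of $X_{Q}\to\mathbb{P}^{1}(\mathbb{C})$. A non-trivial translation consists of $3^{\ell-1}$ cycles of length 3, and contributes $2\cdot3^{\ell-1}$. Since this map has degree $3^{\ell}$, the Riemann--Hurwitz formula yields the stated genus.
\end{proof}

We are now ready for the main result.
\begin{thm}
For every $g\geq2$ there are a Galois cover $f:X \to S$ with $w(f)\leq30(\log g)^{2}$ and a subgroup $H$ of its Galois group such that $X_{H}$ has genus $g$. In particular, $J(X_{H})$ is isogenous to a product of Abelian varieties of dimension at most $30(\log g)^{2}$. \label{main}
\end{thm}

\begin{proof}
For $2 \leq g<36$ we have $g\leq30(\log g)^{2}$, and the identity map of any curve of genus $g$ will do. For $g\geq36$ let $\ell\geq2$ be the largest integer with $2\ell\cdot3^{\ell} \leq g$. Then
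\begin{equation}
3^{\ell+1} \leq g<6(\ell+1)3^{\ell}. \label{range}
\end{equation}

We build a list of involutions of $G_{\ell}$ in three steps. An involution with image $q \in Q$ is given the weight $u_{a(q)}$, and the \emph{value} of a list is $1-3^{\ell}$ plus the sum of the weights of its entries.

We start with the $s$ elements $\epsilon_{i}$ and the $\ell$ maps $v\mapsto\epsilon_{i(\nu)}v+e_{\nu}$. The latter are involutions since $\epsilon_{i(\nu)}e_{\nu}=-e_{\nu}$. These $s+\ell$ elements generate $G_{\ell}$.

Next, for $a=0,1,\ldots,\ell-2$ in this order, we append 0, 1, or 2 copies of $q_{a}$ so as to make the value congruent to $g$ modulo $3^{a+1}$. This is possible because the congruence modulo $3^{a}$ already holds and $u_{a}$ is exactly divisible by $3^{a}$. The resulting value $g_{0}$ is congruent to $g$ modulo $3^{\ell-1}$. The list now has at most $4\ell-2$ entries, each of weight less than $\frac{1}{2}3^{\ell}$, so that $g_{0}<2\ell\cdot3^{\ell} \leq g$.

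Finally, we append $(g-g_{0})/3^{\ell-1}$ copies of $q_{\ell-1}$. We obtain a list $\tau_{1},\ldots,\tau_{c}$ of value exactly $g$. Since every weight is at least $3^{\ell-1}$, Equation \eqref{range} gives $c\cdot3^{\ell-1} \leq g-1+3^{\ell}<(6\ell+7)3^{\ell}$, that is, $c<18\ell+21$.

The sequence $\tau_{1},\tau_{1},\tau_{2},\tau_{2},\ldots,\tau_{c},\tau_{c}$ generates $G_{\ell}$ and has trivial product. By the Riemann Existence Theorem, it is the sequence of local monodromies of a connected Galois cover $f:X\to\mathbb{P}^{1}(\mathbb{C})$ with $n=2c$. Lemma \ref{genus} shows that $X_{Q}$ has genus $g$, and that \[w(f)\leq2\ell c<36(\ell+1)^{2}\leq\frac{36}{(\log3)^{2}}(\log g)^{2}<30(\log g)^{2}.\] The last assertion is Corollary \ref{quot}, and the proof is complete.
\end{proof}

The positions of the branching images play no role here, so they can be chosen algebraic, and then the curves are defined over $\overline{\mathbb{Q}}$. Passing to the quotient by the non-normal subgroup $Q$ is essential in this construction: the genus of $X$ itself is always congruent to 1 modulo $3^{\ell}$.

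\section{Explicit Equations over $\mathbb{Q}$ \label{Equations}}

The Riemann Existence Theorem gives no control on the field of definition. We now realize $G_{\ell}$ by explicit cubic equations, at the price of additional branching images whose monodromies are translations.

Keep the notation of Section \ref{Digits}. Let $q^{(1)},\ldots,q^{(c)}$ be a list of non-trivial elements of $Q$ that includes $\epsilon_{1},\ldots,\epsilon_{s}$. For $1 \leq j \leq c$ set $P_{j}(x)=(x-2j+1)(x-2j)$. For $1 \leq i \leq s$ let $F_{i}$ be the product of those $P_{j}$ for which the $i$th coordinate of $q^{(j)}$ is $-1$. It is monic and square-free, of positive even degree. Choose non-zero integers $t_{1},\ldots,t_{\ell}$ such that the polynomials $R_{\nu}=t_{\nu}^{2}-F_{i(\nu)}$ are square-free, pairwise co-prime, and co-prime to every $P_{j}$. If we choose them one at a time, only finitely many values are excluded at each step. Consider the equations
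\begin{equation}
z_{\nu}^{3}=R_{\nu}(x)\big(3z_{\nu}+2t_{\nu}\big),\qquad1\leq\nu\leq\ell, \label{cubics}
\end{equation}
and put $v_{a}=u_{a}+2(\ell-a)3^{\ell-1}$.

\begin{prop}
The splitting field over $\mathbb{Q}(x)$ of the cubics in Equation \eqref{cubics} is the function field of a geometrically connected curve $X$ over $\mathbb{Q}$, and its Galois group is $G_{\ell}$. The quotient $X_{Q}$ is the smooth projective model of the curve defined by these equations. Writing $a_{j}=a(q^{(j)})$, the genus of $X_{Q}$ and the number of branching images of $X\to\mathbb{P}^{1}$ are \[g_{X_{Q}}=1-3^{\ell}+\sum_{j=1}^{c}v_{a_{j}}\qquad\mathrm{and}\qquad n=\sum_{j=1}^{c}\big(2+2(\ell-a_{j})\big).\] \label{model}
\end{prop}

\begin{proof}
Label the roots of each cubic by $\mathbb{F}_{3}$. This embeds the Galois group into $(\mathbb{F}_{3}\rtimes\{\pm1\})^{\ell}$. The discriminant of the $\nu$th cubic is $-108R_{\nu}^{2}F_{i(\nu)}$, whose square class depends only on the block of $\nu$. The signs of an element of the Galois group are thus constant on the blocks, which means that this group lies in $G_{\ell}$.

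We determine the local monodromies over $\mathbb{C}$. Fix $\nu$, and write $F$, $R$, and $t$ for $F_{i(\nu)}$, $R_{\nu}$, and $t_{\nu}$. By Cardano's formula, the splitting field of the $\nu$th cubic over $\mathbb{C}(x)$ is generated by elements $y$ and $\alpha$ with \[y^{2}=F\qquad\mathrm{and}\qquad\alpha^{3}=R\cdot(t+y)=(t+y)^{2}(t-y),\] the roots being $\zeta\alpha+R/(\zeta\alpha)$ with $\zeta^{3}=1$. On the curve $y^{2}=F$, the function $(t+y)^{2}(t-y)$ has zeros of orders 2 and 1 at the two points over each root of $R$. It has poles of order $\frac{3}{2}\deg F$, which is a multiple of 3, at the two points over $\infty$, and it has no other zeros or poles. Hence the local monodromy of this cubic is a 3-cycle at the roots of $R$, a transposition at the roots of $F$, and trivial at all other points, including $\infty$.

It follows that the monodromy of $X$ at each of the two roots of $P_{j}$ is an involution with image $q^{(j)}$, that at each root of $R_{\nu}$ it is the translation by $\pm e_{\nu}$, and that there are no other branching images. These elements generate $G_{\ell}$. The Galois group over $\mathbb{C}(x)$ is therefore all of $G_{\ell}$. So is the one over $\mathbb{Q}(x)$, and $X$ is geometrically connected. The subgroup $Q$ is the stabilizer of one root of each cubic, which identifies $X_{Q}$.

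Finally, the number of branching images with translation monodromy is $\sum_{\nu}\deg F_{i(\nu)}=\sum_{j}2(\ell-a_{j})$. This gives the value of $n$, and Lemma \ref{genus} gives the genus.
\end{proof}

\begin{thm}
For every $g\geq2$ there is a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb{Q}$ whose Jacobian is isogenous over $\mathbb{Q}$ to a product of Abelian varieties of dimension at most $50(\log g)^{3}$. For $g\geq180$ it is given by equations of the form \eqref{cubics}. \label{overQ}
\end{thm}

\begin{proof}
For $2 \leq g<180$ we have $g\leq50(\log g)^{3}$, so any curve of genus $g$ over $\mathbb{Q}$ will do. Otherwise let $\ell\geq2$ be the largest integer with $5\ell^{2}3^{\ell} \leq g$, so that $3^{\ell+1} \leq g<15(\ell+1)^{2}3^{\ell}$.

We argue as in Theorem \ref{main}, with the weights $v_{a}$ in place of $u_{a}$. We have $v_{a}\leq\ell\cdot3^{\ell}$ for every $a$, and $v_{\ell-1}=3^{\ell}$. For $a\leq\ell-2$ the number $v_{a}$ is exactly divisible by $3^{a}$. Start with $\epsilon_{1},\ldots,\epsilon_{s}$. Append at most 2 copies of $q_{a}$ for each $a\leq\ell-3$, making the value congruent to $g$ modulo $3^{\ell-2}$. Then append at most 8 copies of $q_{\ell-2}$, making it congruent to $g$ modulo $3^{\ell}$. The list now has at most $3\ell+4\leq5\ell$ entries, so its value is at most $5\ell^{2}3^{\ell} \leq g$. Appending copies of $q_{\ell-1}$ brings the value to $g$, and Proposition \ref{model} produces a curve $X_{Q}$ of genus $g$ over $\mathbb{Q}$.

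For $a<\ell$ we have $v_{a}\geq\big(1+2(\ell-a)\big)3^{\ell-1}$, and hence $2+2(\ell-a)\leq4v_{a}/3^{\ell}$. Summing over the list gives $n\leq4(g-1+3^{\ell})/3^{\ell}\leq61(\ell+1)^{2}$. By Lemma \ref{genus}, the width is at most \[61(\ell+1)^{3}\leq\frac{61}{(\log3)^{3}}(\log g)^{3}<50(\log g)^{3}.\] As $G_{\ell}$ acts on $X$ over $\mathbb{Q}$, the theorem follows from Corollary \ref{quot}.
\end{proof}

\section{Galois Groups of Covers of Bounded Width \label{Structure}}

In this section $D\geq3$ is a real number, and $f:X \to S$ is an arbitrary Galois cover with $g_{X}\geq2$ and $w(f) \leq D$. By Proposition \ref{decom}, every irreducible representation $\rho$ of $G$ satisfies
\begin{equation}
k_{\rho}h(\rho)\leq2D. \label{hyp}
\end{equation}
We call a quantity \emph{moderate} if it is bounded by $\exp\big((\log D)^{c}\big)$ for some absolute constant $c$. Constants and fixed powers of $D$ are moderate. If $x\geq1$ and $y\geq1$ are moderate, then so are $xy$ and $x^{\log_{2}y}$.

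Set \[\kappa=\frac{2g_{X}-2}{|G|}=2g_{S}-2+\sum_{j=1}^{n}\Big(1-\frac{1}{o(\sigma_{j})}\Big)\qquad\mathrm{and}\qquad r=\frac{4D}{\kappa}.\] The Hurwitz bound says that $\kappa\geq\frac{1}{42}$, so that $r\leq168D$. Since $\kappa\geq2g_{S}-2+\frac{n}{2}$, we also have
\begin{equation}
2g_{S}+n\leq2\kappa+4\leq170\kappa. \label{nkappa}
\end{equation}
Let $\mathcal{R}$ be the set of irreducible representations $\rho$ of $G$ with $k_{\rho}d_{\rho} \leq r$.

\begin{lem}
We have $\sum_{\rho\in\mathcal{R}}d_{\rho}^{2}>\frac{|G|}{340}$, and in particular $r\geq1$. Every element of $G$ has order at most $680r^{3}$. \label{mass}
\end{lem}

\begin{proof}
Equations \eqref{CW} and \eqref{nkappa} give $h(\rho)\leq170\kappa d_{\rho}$ for every $\rho$. For $\rho\notin\mathcal{R}$, Equation \eqref{hyp} gives $h(\rho)\leq2D/k_{\rho}<2Dd_{\rho}/r=\frac{\kappa}{2}d_{\rho}$. Therefore \[\kappa|G|<2g_{X}=\sum_{\rho}d_{\rho}h(\rho)\leq\frac{\kappa}{2}|G|+170\kappa\sum_{\rho\in\mathcal{R}}d_{\rho}^{2},\] which is the first assertion.

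Let $\sigma \in G$ have order $o$. Every $o$th root of unity is an eigenvalue of $\sigma$ on the regular representation, with multiplicity $|G|/o$. By the first assertion, more than $\frac{o}{340}$ of these roots occur as eigenvalues in representations from $\mathcal{R}$. The characteristic polynomial of $\rho(\sigma)$ has coefficients in the character field of $\rho$, so each of these eigenvalues has degree at most $r$ over $\mathbb{Q}$. Since Euler's function satisfies $\varphi(e)\geq\sqrt{e/2}$, there are at most $2r^{3}$ roots of unity of degree at most $r$. Hence $o\leq680r^{3}$, as required.
\end{proof}

Put $\lambda=680r^{2}$. Let $Z$ be the set of elements of $G$ whose conjugacy class has at most $\lambda^{3}$ elements, and let $N$ be the subgroup generated by $Z$. The set $Z$ contains the identity and is stable under inversion and conjugation, so $N$ is normal. Lemma \ref{mass} gives $|\mathcal{R}|\geq2|G|/\lambda$. On the other hand, $|\mathcal{R}|$ is at most the number of conjugacy classes. This number is the sum over $\sigma \in G$ of the reciprocal of the size of the class of $\sigma$, which is at most $|Z|+|G|/\lambda^{3}$. Thus
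\begin{equation}
|Z|\geq|G|/\lambda\qquad\mathrm{and}\qquad[G:N]\leq\lambda. \label{dense}
\end{equation}
The latter bound is quadratic in $r$. The exponent in Theorem \ref{count} depends on improving it to a linear one.

\begin{lem}
We have $[G:N] \leq r$. \label{index}
\end{lem}

\begin{proof}
Take $\tau \in G \setminus N$. By Brauer's permutation lemma (Theorem 6.32 of \cite{I}), the number of irreducible characters of $N$ fixed by $\tau$ equals the number of conjugacy classes of $N$ fixed by $\tau$. An element $y \in N$ commutes with $|C_{N}(y)|$ elements of the coset $\tau N$ if its class is fixed by $\tau$, and with none otherwise. Counting the commuting pairs in $\tau N \times N$ in two ways, we find that the number of fixed classes is \[\frac{1}{|N|}\sum_{x\in\tau N}|C_{N}(x)|<\frac{|G|}{\lambda^{3}},\] where the inequality holds because $\tau N$ does not meet $Z$.

By Equation \eqref{dense}, at most $|G|/\lambda^{2}$ irreducible characters of $N$ therefore have a non-trivial stabilizer in $G/N$. By Frobenius reciprocity, each irreducible character of $N$ occurs in the restrictions of at most $[G:N]\leq\lambda$ irreducible representations of $G$. Since $|\mathcal{R}|>|G|/\lambda$, the restriction of some $\rho\in\mathcal{R}$ contains a character with trivial stabilizer. It then contains all the $[G:N]$ conjugates of that character, so that $[G:N] \leq d_{\rho} \leq r$.
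\end{proof}

The next proof uses a covering argument of the type introduced by Ruzsa in additive combinatorics. It also uses the theorem of \cite{NV}: if every conjugacy class of a group has at most $T$ elements, then its commutator subgroup has order at most $T^{(3+5\log_{2}T)/2}$.
\begin{lem}
The conjugacy classes of the elements of $N$ in $G$ have moderate size, and the commutator subgroup $N'$ of $N$ has moderate order. \label{BFC}
\end{lem}

\begin{proof}
Write $Z^{m}$ for the set of products of $m$ elements of $Z$. Their classes have at most $\lambda^{3m}$ elements. We construct a subgroup $M$ of $N$, starting with the trivial one. If some $z \in Z^{3}$ does not lie in $MZ^{2}$, we replace $M$ by $\langle M,z\rangle$. In this situation $MzZ$ is disjoint from $MZ$, since $Z=Z^{-1}$. It has the same cardinality as $MZ$, since $zZ=Zz$. Each step thus at least doubles $|MZ|$, and by Equation \eqref{dense} the process stops after $m\leq\log_{2}\lambda$ steps.

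At the end we have $Z^{3} \subseteq MZ^{2}$. Then $MZ^{2}$ is stable under right multiplication by $Z$, so it equals $N$. The group $M$ is generated by $m$ elements of $Z^{3}$, and hence its centralizer in $G$ has index at most $\lambda^{9m}$. The class of any element of $N=MZ^{2}$ therefore has at most $T=\lambda^{9m+6}$ elements. This number is moderate, and the theorem of \cite{NV} gives the assertion about $N'$.
\end{proof}

A small commutator subgroup does not force a large center, as the extraspecial groups show. To obtain a large center we use the hypothesis on the width once more.
\begin{prop}
The center $A$ of $N$ has moderate index in $G$. \label{center}
\end{prop}

\begin{proof}
By Lemma \ref{index} it suffices to bound $[N:A]$. The subgroup $N'$ is normal in $G$, and $X_{N'} \to S$ is Galois with group $G/N'$.

Assume first that $X_{N'}$ has genus 0 or 1. A finite Abelian group of automorphisms of such a curve has a subgroup of index at most 6 that is generated by two elements. Applying this to $N/N'$, whose elements have moderate order by Lemma \ref{mass}, we see that $|N/N'|$ is moderate. By Lemma \ref{BFC} so is $|N|$, and we are done.

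Assume now that $X_{N'}$ has genus at least 2. We claim that every irreducible representation $\rho$ of $G$ has dimension at most $b=84Dr$. Extend $h$ additively to all representations, and consider $U=\rho\otimes\mathbb{C}[G/N']$. This is a direct sum of copies of the space of $\rho$, indexed by $G/N'$. If $\sigma_{j}$ has order $\bar{o}_{j}$ in $G/N'$, then it permutes these copies in cycles of length $\bar{o}_{j}$, so that $\dim U^{\sigma_{j}}\leq\dim U/\bar{o}_{j}$. Equation \eqref{CW} and the Hurwitz bound for $X_{N'} \to S$ give \[h(U)\geq\dim U\cdot\bigg[2g_{S}-2+\sum_{j=1}^{n}\Big(1-\frac{1}{\bar{o}_{j}}\Big)\bigg]\geq\frac{\dim U}{42}.\] Some irreducible constituent $\rho'$ of $U$ thus satisfies $d_{\rho'}\leq42h(\rho')\leq84D$. It occurs in $\rho\otimes\pi$ for an irreducible representation $\pi$ of $G/N'$. Since $G/N'$ has the Abelian subgroup $N/N'$ of index at most $r$, we have $d_{\pi} \leq r$. As $\rho$ occurs in $\rho'\otimes\pi^{*}$, the claim follows. The bound $b$ then also holds for the irreducible representations of every subgroup of $G$.

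Let $C$ be the centralizer of $N'$ in $N$. The group $N'$ is generated by at most $\log_{2}|N'|$ elements, so $[N:C]$ is moderate by Lemma \ref{BFC}. The commutator subgroup $C'$ lies in $N'$, and is therefore central in $C$. For an irreducible representation $\theta$ of $C$, let $C_{\theta}$ be the subgroup acting by scalars. It contains $C'$, so $C/C_{\theta}$ is Abelian, and Theorem 2.31 of \cite{I} gives $[C:C_{\theta}]=d_{\theta}^{2} \leq b^{2}$.

We can choose at most $\log_{2}|N'|$ representations $\theta$ whose common kernel meets $C'$ trivially, since each choice can be made to reduce this intersection by at least half. Let $A_{1}$ be the intersection of the corresponding subgroups $C_{\theta}$. It has moderate index in $C$. It is also central in $C$, because a commutator of an element of $A_{1}$ with an element of $C$ lies both in $C'$ and in the common kernel.

Finally, $N$ is generated by $C$ together with at most $\log_{2}[N:C]$ further elements, and their centralizers have moderate index by Lemma \ref{BFC}. The intersection of $A_{1}$ with these centralizers is a central subgroup of $N$ of moderate index, which finishes the proof.
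\end{proof}

\section{Counting the Genera of the Quotients \label{Counting}}

We keep the assumptions and notation of Section \ref{Structure}. Let $H$ be any subgroup of $G$, and set $G_{1}=NH$. The following lemma shows that the numbers of fixed points behave essentially as they do for the group $G_{\ell}$ acting on $V$.

\begin{lem}
There is a set $\mathcal{T}$ of positive integers, of moderate cardinality and depending only on $D$, with the following property. The number of fixed points of any $\tau \in G_{1}$ on $G_{1}/H$ is $c(\tau)t(\tau)$, where $c(\tau)$ is an integer between 0 and $[G:A]$, and $t(\tau)\in\mathcal{T}$ depends only on the subgroup of $G_{1}/N$ generated by $\tau N$. \label{fix}
\end{lem}

\begin{proof}
The group $N$ acts transitively on $G_{1}/H$ and centralizes $A$. Hence all the points have the same stabilizer $A_{0}$ in $A$. Being the kernel of the action of the normal subgroup $A$, it is normal in $G_{1}$. The group $\bar{A}=A/A_{0}$ acts freely on $G_{1}/H$, with at most $[N:A]$ orbits.

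Let $t(\tau)$ be the number of elements of $\bar{A}$ that are fixed under conjugation by $\tau$. As $N$ acts trivially on $\bar{A}$, this number depends only on the subgroup generated by $\tau N$. If $\tau$ fixes a point $\omega$ and $\bar{a}\in\bar{A}$, then $\tau$ fixes $\bar{a}\omega$ precisely when it fixes $\bar{a}$. Each orbit of $\bar{A}$ therefore contains either 0 or $t(\tau)$ fixed points, which gives the required formula.

The number $t(\tau)$ divides $|A|$. The exponent $e$ of the Abelian group $A$ is the order of one of its elements, so it is moderate by Lemma \ref{mass}. By Schreier's bound, $A$ is generated by at most $[G:A](2g_{S}+n)$ elements. This number is moderate by Proposition \ref{center} and Equation \eqref{nkappa}, since $r\geq1$ means that $\kappa\leq4D$. Let $L$ be a moderate integer, depending only on $D$, that bounds both quantities. Then $|A|$ divides $e^{L}$, and we take $\mathcal{T}$ to be the set of all divisors of $1^{L},2^{L},\ldots,L^{L}$. Each of these powers has at most $\log_{2}L$ prime factors, with multiplicities at most $L\log_{2}L$. Thus $|\mathcal{T}| \leq L(L\log_{2}L+1)^{\log_{2}L}$, which is moderate.
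\end{proof}

\begin{thm}
The set $\mathcal{G}(D)$ contains every integer $g$ with $2 \leq g\leq\exp\big(\sqrt{D/30}\big)$, and $|\mathcal{G}(D)|=\exp\big(D^{1/2+o(1)}\big)$ as $D\to\infty$. \label{count}
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{main}, and it gives the lower bound for $|\mathcal{G}(D)|$. For the upper bound, let $g\geq2$ be the genus of $X_{H}$, for a cover $f$ of width at most $D$. Then $g_{X}\geq2$, so the preceding results apply.

Consider the Galois cover $X \to S_{1}=X_{G_{1}}$, with group $G_{1}$. Let $\tau_{1},\ldots,\tau_{n_{1}}$ be its local monodromies. Its branching images lie over those of $f$, so that \[n_{1} \leq n[G:G_{1}]\qquad\mathrm{and}\qquad-2\leq2g_{S_{1}}-2+n_{1}\leq(2g_{S}-2+n)[G:G_{1}].\] In particular, $n_{1}$ and $|2g_{S_{1}}-2+n_{1}|$ are moderate.

Let $E$ be the product of $[G:A]$ and the exponent of $A$. It is moderate, and it is divisible by the order of every element of $G$. Apply Equation \eqref{RH} to the cover $X \to S_{1}$, writing $[G_{1}:H]$ as the number of fixed points of the identity. After multiplying by $E$, using Lemma \ref{fix}, and collecting terms, we obtain
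\begin{equation}
E\cdot(2g-2)=\sum_{K}c_{K}t_{K}. \label{short}
\end{equation}
Here $K$ runs over the trivial subgroup of $G_{1}/N$ and the subgroups of the cyclic groups generated by the cosets $\tau_{j}N$. Each $t_{K}$ lies in $\mathcal{T}$, and each $c_{K}$ is an integer of moderate absolute value.

We bound the number $u$ of terms in two ways. As the groups $K$ are cyclic, we have $u\leq[G_{1}:N]$. On the other hand, let $\Delta$ be the largest number of divisors of a positive integer not exceeding $168D$. The order of $\tau_{j}N$ is at most $[G:N]\leq168D$, so that $u\leq1+n_{1}\Delta$. Multiplying the two bounds, and using Lemma \ref{index} and Equation \eqref{nkappa}, we get \[(u-1)^{2}\leq[G_{1}:N]\,n_{1}\Delta\leq[G:N]\,n\Delta\leq\frac{4D}{\kappa}\cdot170\kappa\cdot\Delta=680D\Delta.\]

By Equation \eqref{short}, the genus $g$ is determined by $E$ and by at most $1+\sqrt{680D\Delta}$ pairs $(c_{K},t_{K})$. Each of these data lies in a set of moderate cardinality that depends only on $D$. Therefore \[\log|\mathcal{G}(D)|\leq\sqrt{D\Delta}\,(\log D)^{c}\] for an absolute constant $c$. The classical divisor bound gives $\Delta=D^{o(1)}$, and the theorem follows.
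\end{proof}

\begin{cor}
We have $w_{g}\leq30(\log g)^{2}$ for every $g\geq2$. For $0<\varepsilon<2$, the number of genera $g \leq x$ with $w_{g}\leq(\log g)^{2-\varepsilon}$ is at most $\exp\big((\log x)^{1-\varepsilon/2+o(1)}\big)$, which is $x^{o(1)}$. \label{sharp}
\end{cor}
The first assertion restates Theorem \ref{main}. For the second, all the genera in question lie in $\mathcal{G}\big((\log x)^{2-\varepsilon}\big)$, and Theorem \ref{count} applies. In particular, the logarithmic width attained by the Humbert--Edge curves is possible only for a set of genera of density 0.

\smallskip

The proof of Theorem \ref{count} explains why the exponent is 2. To prescribe the $\ell$ digits of $g$ one needs roughly $\ell$ terms in Equation \eqref{short}. This requires roughly $\ell$ branching images, and also roughly $\ell$ elements in $G_{1}/N$, and the width is bounded from below by a constant times the product of these two numbers. The covers from Section \ref{Digits} meet both requirements up to constants.

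Two questions remain. The method of \cite{PR} also allows $J(X)$ to have large factors $B_{W}$, provided that they do not appear in $J(X_{H})$. We do not know whether Theorem \ref{count} holds under this weaker hypothesis. We also do not know whether the exponent 3 in Theorem \ref{overQ} can be replaced by 2.

\end{document}
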